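\documentclass{elsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\Hom}{\textup{Hom}}
\newcommand{\End}{\textup{End}\,}
\newcommand{\Ext}{\textup{Ext}}
\newcommand{\Tor}{\textup{Tor}}
\newcommand{\HH}{\textup{HH}}
\newcommand{\GW}{\textup{GW}}
\newcommand{\tr}{\textup{tr}}
\newcommand{\can}{\textup{can}}
\newcommand{\sign}{\textup{sign}\,}
\newcommand{\rad}{\textup{rad}\,}
\newcommand{\md}{\textup{mod}\,}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Am}{A^{(m)}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ze}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{A Hodge index theorem for algebras of finite global dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a split finite dimensional algebra of finite global dimension
over a subfield of $\RR$. We prove that, if $\md A$ has a duality which
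fixes the simple modules, then the Cartan matrix of $A$ is positive
definite. No grading, cell structure or stratification is assumed.

\noindent This follows from an index formula for algebras with an
involution, valid over every field of characteristic different from two:
the trace form on $A/[A,A]$ is isometric to that of $A/\rad A$. Over any
such field we also determine the signature of the twisted Cartan matrix
modulo eight. We give applications to exceptional modules.
\end{abstract}
\end{frontmatter}

\setcounter{section}{-1}

\section{Introduction}

Tilting theory has always been guided by the Grothendieck group. A module
$T$ is called \emph{exceptional} if it has finite projective dimension and
$\Ext^i(T,T)=0$ for all $i\ge1$. In their work on $m$-cluster categories,
Assem, Br\"ustle, Schiffler and Todorov \cite{ABST} recalled the question
whether the rank of the Grothendieck group detects the tilting modules among
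the exceptional ones. They proved that it does for faithful modules of
projective dimension at most $m$ over the $m$-replicated algebra of a
hereditary algebra. Chang and Tang \cite{CT} have since shown that it does
not in general, even in finite global dimension.

In finite global dimension the Grothendieck group carries a finer
invariant than its rank, namely the Euler form
\[
\chi(M,N)=\sum_{i\ge0}(-1)^i\dim\Ext^i_A(M,N).
\]
The present paper concerns this form. Let $A$ be split, and let
$e_1A,\dots,e_nA$ be its indecomposable projective modules up to
isomorphism. In this basis the Euler form is given by the \emph{Cartan
matrix} $C_A=(c_{ij})$, where $c_{ij}=\dim e_iAe_j$.

Eilenberg \cite{E} proved that $\det C_A=\pm1$. Little else is known in
general, and even the sign is the subject of the long-standing Cartan
determinant conjecture. That conjecture holds in global dimension two
\cite{Z}, for positively graded algebras \cite{W}, for quasi-hereditary
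algebras \cite{BF} and, by recent work, for representation-finite algebras
\cite{En,CG}. We refer to \cite{LSZ} for its present status and for
geometric analogues.

Many algebras from Lie theory have a duality $\md A\to\md A$ which fixes
the simple modules. Then $C_A$ is symmetric, and one can ask for its whole
signature. In two situations $C_A$ is known to be positive definite.
\begin{enumerate}
\item If $A$ is quasi-hereditary, or cellular, then reciprocity gives a
factorization $C_A=D^{t}D$, see \cite{I,KX}.
\item If $A$ is positively graded with semisimple part in degree zero, and
the duality respects the grading, then Wilson's graded Cartan matrix
\cite{W} joins $C_A$ to the identity through invertible symmetric matrices.
\end{enumerate}
Both arguments rest on the additional structure. Our first theorem shows
that, over a real field, none of it is needed.

\begin{thm}\label{thmA}
Let $A$ be a split algebra of finite global dimension over a subfield $k$
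of $\RR$. Assume that $\md A$ has a $k$-linear duality which fixes every
simple module up to isomorphism. Then the Cartan matrix of $A$ is positive
definite. Equivalently,
\[
\sum_{i\ge0}(-1)^i\dim\Ext^i_A(M,M)>0
\]
for every bounded complex $M$ with non-zero class in the Grothendieck
group, and in particular for every non-zero module.
\end{thm}

The duality is not required to be involutive. Since $C_A$ is
unimodular, its positivity is much stronger than the equality $\det C_A=1$.
For instance, it passes to all the algebras $eAe$, whatever their global
dimension.

Theorem \ref{thmA} comes from a formula which holds over arbitrary fields
and for dualities which permute the simple modules. Let $a\mapsto a^*$ be
an involution of $A$, that is, a $k$-linear anti-automorphism whose square
is the identity. The \emph{trace form} of $(A,*)$ is the symmetric bilinear
form on $A/[A,A]$ given by
\[
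b_A(u,v)=\tr_k(A\to A,\ x\mapsto uxv^*).
\]
If $A$ is split, we write $\pi$ for the permutation such that $e_i^*$ is
conjugate to $e_{\pi(i)}$. Its fixed points correspond to the self-dual
simple modules. We call the symmetric integer matrix
$C_A^\pi=(c_{i\,\pi(j)})$ the \emph{twisted Cartan matrix}.

\begin{thm}\label{thmB}
Let $k$ be a field of characteristic different from two, and $A$ be a
$k$-algebra of finite global dimension with an involution, such that
$\Abar=A/\rad A$ is separable. Then the trace forms $b_A$ and $b_{\Abar}$
are isometric.

In particular, if $A$ is split and $k$ is formally real, then the signature
of $C_A^\pi$ equals the number of self-dual simple $A$-modules.
\end{thm}

As in the Hodge index theorem, the signature of an intersection form is
thus read off from the action of an involution. We prove more generally a
Lefschetz formula for self-dual bimodules (Theorem \ref{lefschetz}), of
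which Theorem \ref{thmB} is the case of the regular bimodule.

Over an algebraically closed field an isometry class remembers only the
dimension. A separate, elementary, argument still gives the following.

\begin{thm}\label{thmC}
Let $A$ be a split algebra of finite global dimension with an involution,
over any field of characteristic different from two. Then the signature of
$C_A^\pi$ is congruent modulo $8$ to the number of self-dual simple
$A$-modules.
\end{thm}

These results do not settle the Cartan determinant conjecture for algebras
without a duality. Nor do we know whether the congruence of Theorem
\ref{thmC} is an equality over every field.

Let us explain the method and its sources. The form $b_A$ is a twist of the
pairing on Hochschild homology studied by Shklyarov \cite{Sh}; its version
with coefficients is due to Polishchuk \cite{P}, and \cite{H} treats such
formulas for finite dimensional algebras. Keller \cite{K} computed the
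cyclic homology of $A$ from the fact that two bimodules have the same class
in the Grothendieck group: $A$ itself, and $A$ with its right action
factored through $\Abar$. We need this equality to respect quadratic forms.
The usual d\'evissage is not available, because the relevant duality
preserves neither the simple nor the projective bimodules. We therefore
prove the equality in all of higher $K$-theory, pass to homotopy fixed
points for the duality, and return to quadratic forms by the homotopy fixed
point theorem \cite{HKO,BKSO}. The geometric models for Theorem \ref{thmB}
are the quadratic Lefschetz and Gauss--Bonnet formulas of \cite{Ho,LR},
which we do not use.

The paper is organized as follows. Section 1 fixes the notation and
extracts from Hermitian $K$-theory the one comparison principle which we
need. Section 2 studies the bimodules which are projective on the left,
together with two functors defined on them. Theorems \ref{thmB} and
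\ref{thmA} are proved in section 3, and Theorem \ref{thmC} in section 4.
Section 5 contains the applications and some examples.

\section{Preliminaries}

\subsection{Notation}
Throughout, $k$ is a field of characteristic different from two. Algebras,
modules and bimodules are finite dimensional over $k$. We write $\md A$ for
the category of right $A$-modules and $D=\Hom_k(-,k)$. We identify
$A$-bimodules with modules over $A^e=A\otimes_kA^{\textup{op}}$. An algebra
is \emph{split} if its quotient by the radical is a product of matrix
algebras over $k$.

For a bimodule $M$ we put
\[
H_A(M)=M/[A,M]=\HH_0(A,M),
\]
where $[A,M]$ is spanned by the elements $am-ma$. The class of $m$ is
denoted by $[m]$. Conjugate elements of $A$ have the same class in
$H_A(A)$.

\subsection{Algebras with an involution}\label{setup}
Let $A$ be an algebra with an involution $*$ and radical $J$, such that
$A/J$ is separable. By Taft's equivariant form of the Wedderburn theorem
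\cite{T}, there is a subalgebra $S$ with
\[
A=S\oplus J\qquad\text{and}\qquad S^*=S.
\]
We identify $S$ with $\Abar$. The projection $\ze:A\to S$ is an algebra
homomorphism which commutes with $*$.

The algebra $S^e$ is semisimple. Hence the simple $A$-bimodules are direct
summands of $S\otimes_kS$, and the projective ones have the form
$A\otimes_SE\otimes_SA$ with $E$ an $S$-bimodule. If $A$ has finite global
dimension, then the tensor product of finite projective resolutions of
${}_AS$ and $S_A$ resolves $S\otimes_kS$. Thus $A^e$ has finite global
dimension as well.

\subsection{Exact categories with duality}
A \emph{duality} on a small $k$-linear exact category $\EE$ is an exact
contravariant functor $X\mapsto X^\sharp$, together with a natural
isomorphism $\can_X:X\to X^{\sharp\sharp}$ such that
$\can_X^\sharp\circ\can_{X^\sharp}=1$. A \emph{symmetric space} is an
object $X$ with an isomorphism $\varphi:X\to X^\sharp$ such that
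$\varphi=\varphi^\sharp\circ\can_X$. A \emph{form functor} is an exact
$k$-linear functor $F$ with a natural isomorphism
$F(X^\sharp)\cong(FX)^\sharp$ which is compatible with $\can$. It sends
symmetric spaces to symmetric spaces. In $\md k$, with the duality $D$, the
symmetric spaces are the non-degenerate symmetric bilinear forms.

Each symmetric space has a class in the Grothendieck--Witt group
$\GW_0(\EE)$. We use the following three results, in which $C_2$ is the
group of order two.
\begin{enumerate}
\item[(H1)] (See \cite{S1} and \cite[section 7]{S2}.) The duality induces
an action of $C_2$ on Quillen's spectrum $K(\EE)$. There is a spectrum
$\GW(\EE)$ with $\pi_0\GW(\EE)=\GW_0(\EE)$, and a map
\[
\kappa:\GW(\EE)\longrightarrow K(\EE)^{hC_2}
\]
to the homotopy fixed points. These data are functorial for form functors.
\item[(H2)] (See \cite[Theorem 2.2]{BKSO}, and \cite{HKO} in characteristic
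zero.) If $k$ has finite virtual $2$-cohomological dimension, then, for
$\EE=\md k$, the map $\kappa$ is an equivalence modulo $2^\nu$ for every
$\nu\ge1$. This applies whenever $k$ is finitely generated over its prime
field.
\item[(H3)] (See \cite{AP}.) If $I(k)$ is the ideal of even dimensional
forms in the Witt ring $W(k)$, then $\bigcap_\nu I(k)^\nu=0$.
\end{enumerate}

\begin{prop}\label{comparison}
Let $k$ be finitely generated over its prime field. Let $R:\EE\to\EE'$ and
$H:\EE\to\md k$ be form functors, and assume that $R$ induces isomorphisms
on all the groups $K_i$, $i\ge0$. If $X,Y$ are symmetric spaces in $\EE$
such that $RX$ and $RY$ are isometric, then $HX$ and $HY$ are isometric.
\end{prop}

\begin{pf}
The map $K(R)$ is $C_2$-equivariant and is an equivalence of the underlying
spectra. Hence it induces an equivalence on homotopy fixed points. By (H1),
the elements $\kappa[X]$ and $\kappa[Y]$ of $\pi_0K(\EE)^{hC_2}$ have the
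same image under this equivalence, so they are equal. Applying $H$, we find
that
\[
x=[HX]-[HY]\in\GW_0(k)
\]
lies in the kernel of $\kappa$.

Now $\GW_0(k)/2^\nu\GW_0(k)$ embeds in $\pi_0(\GW(k)/2^\nu)$. So (H2) gives
$x\in2^\nu\GW_0(k)$ for every $\nu$. Therefore $x$ has rank zero, and its
Witt class lies in $\bigcap_\nu2^\nu W(k)\subset\bigcap_\nu I(k)^\nu$, which
vanishes by (H3). Two forms with the same dimension and the same Witt class
are isometric.\qed
\end{pf}

\section{Bimodules which are projective on the left}

In this section, $A=S\oplus J$ is as in section \ref{setup} and has finite
global dimension. All the constructions apply to $S$ as well.

\subsection{Definition and duality}
Let $\EE(A)$ be the category of those $A$-bimodules which are projective as
left modules. It is closed under extensions and under kernels of
epimorphisms in $\md A^e$, and it contains the projective bimodules. In
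particular, it is an exact category. Its short exact sequences split as
sequences of left modules. Note that $\EE(S)=\md S^e$.

For $M\in\EE(A)$, let $M^\sharp=\Hom_A({}_AM,{}_AA)$, with the bimodule
structure
\[
(a\cdot f\cdot b)(m)=f(mb^*)\,a^*.
\]
The dual of a projective left module is a projective right module, and $*$
turns it into a projective left module. So $M^\sharp\in\EE(A)$, and the
functor $\sharp$ is exact. The formula
\[
\can_M(m)(f)=f(m)^*
\]
defines a bimodule map $M\to M^{\sharp\sharp}$. It is bijective because
${}_AM$ is projective, and it satisfies
$\can_M^\sharp\circ\can_{M^\sharp}=1$. Thus $\sharp$ is a duality on
$\EE(A)$.

Putting $h(m,m')=\varphi(m')(m)$, we see that a symmetric space in $\EE(A)$
is a bimodule $M$ with a non-degenerate bilinear map $h:M\times M\to A$
such that
\[
h(am,m')=a\,h(m,m'),\qquad h(m',m)=h(m,m')^*,\qquad h(mb,m')=h(m,m'b^*).
\]
The basic example is $M=A$ with $h(x,y)=xy^*$.

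\subsection{The trace functor}
For $M\in\EE(A)$, $m\in M$ and $f\in M^\sharp$, we put
\[
\langle m,f\rangle_M=\tr_k(A\to A,\ x\mapsto f(mx)).
\]

\begin{lem}\label{pairing}
This formula defines a pairing $H_A(M)\times H_A(M^\sharp)\to k$. It is
natural in $M$, and
$\langle f,\can_M(m)\rangle_{M^\sharp}=\langle m,f\rangle_M$.
\end{lem}

\begin{pf}
Let $\phi(x)=f(mx)$, and write $\lambda_a$ and $\rho_a$ for left and right
multiplication by $a$. Replacing $m$ by $am$ or by $ma$ replaces $\phi$ by
$\lambda_a\phi$ or by $\phi\lambda_a$, and these have the same trace.
Replacing $f$ by $a\cdot f$ or by $f\cdot a$ replaces $\phi$ by
$\rho_{a^*}\phi$ or by $\phi\rho_{a^*}$, and these have the same trace too.
So the pairing is well defined.

For a bimodule map $g:M\to N$ and $f\in N^\sharp$, we clearly have
$\langle g(m),f\rangle_N=\langle m,fg\rangle_M$. Finally,
$\can_M(m)(f\cdot x)=f(mx^*)^*=\phi(x^*)^*$, and the map
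$x\mapsto\phi(x^*)^*$ is conjugate to $\phi$.\qed
\end{pf}

We call a bimodule $N$ \emph{acyclic} if $\HH_i(A,N)=0$ for all $i\ge1$.

\begin{lem}\label{free}
Let $P$ be a projective bimodule. Then $P^\sharp$ is acyclic and the
pairing $\langle-,-\rangle_P$ is perfect.
\end{lem}

\begin{pf}
By additivity we may assume that $P=A\otimes_kA$. Let $N$ be the space $DA$
with the right action $(\xi b)(y)=\xi(yb^*)$. There is a bimodule
isomorphism
\[
A\otimes_kN\longrightarrow P^\sharp,\qquad
a\otimes\xi\longmapsto\bigl(x\otimes y\mapsto\xi(y)\,xa^*\bigr).
\]
Since $\HH_i(A,A\otimes_kN)\cong\Tor^A_i(N,A)$, the bimodule $P^\sharp$ is
acyclic and $\xi\mapsto[1\otimes\xi]$ identifies $DA$ with $H_A(P^\sharp)$.
In the same way, $y\mapsto[1\otimes y]$ identifies $A$ with $H_A(P)$. The
value $\langle1\otimes y,1\otimes\xi\rangle_P$ is the trace of the map
$x\mapsto\xi(yx)1_A$, which is $\xi(y)$.\qed
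\end{pf}

\begin{prop}\label{traceform}
Every object of $\EE(A)$ is acyclic, and its pairing is perfect.
Consequently, $H_A:\EE(A)\to\md k$ is a form functor.
\end{prop}

\begin{pf}
Let $M\in\EE(A)$, and let $0\to P_d\to\dots\to P_0\to M\to0$ be a
projective bimodule resolution. It splits on the left, so the sequence
\[
0\to M^\sharp\to P_0^\sharp\to\dots\to P_d^\sharp\to0
\]
is exact. The kernel of an epimorphism between acyclic bimodules is
acyclic. Using Lemma \ref{free} and working from right to left, we see that
$M^\sharp$ is acyclic. Since $M\cong(M^\sharp)^\sharp$, every object of
$\EE(A)$ is acyclic. Thus $H_A$ is exact on $\EE(A)$.

The pairing is a natural transformation $H_A((-)^\sharp)\to DH_A(-)$
between exact contravariant functors on $\EE(A)$. By Lemma \ref{free}, it is
an isomorphism on projective bimodules. By induction on the projective
dimension over $A^e$, it is an isomorphism on every object. Its
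compatibility with $\can$ is the last assertion of Lemma
\ref{pairing}.\qed
\end{pf}

Explicitly, $H_A$ sends a symmetric space $(M,h)$ to the non-degenerate
form
\begin{equation}\label{eqform}
([m],[m'])\longmapsto\tr_k(A\to A,\ x\mapsto h(mx,m')).
\end{equation}
For $M=A$, this is the trace form $b_A$.

\subsection{Reduction modulo the radical}
We define two exact functors
\[
R:\EE(A)\to\EE(S)\qquad\text{and}\qquad L:\EE(S)\to\EE(A).
\]
The first is $RM=M/JM$, on which $S$ acts from the right through the
inclusion $S\subset A$. The second is $LV=A\otimes_SV$, with the right
action $(a\otimes v)b=a\otimes v\ze(b)$. Clearly, $RL$ is isomorphic to the
identity.

Since $J^*=J$, the subspace $JM^\sharp$ consists of the sums of maps
$m\mapsto f(m)a$ with $f\in M^\sharp$ and $a\in J$. As ${}_AM$ is
projective, this subspace is $\Hom_A(M,J)$. Therefore
$f\mapsto\ze\circ f$ induces a natural isomorphism of $S$-bimodules
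\[
R(M^\sharp)\cong\Hom_S(M/JM,S)=(RM)^\sharp.
\]
It is compatible with $\can$, because $\ze$ commutes with $*$. So $R$ is a
form functor. It sends $(M,h)$ to $M/JM$ with the form induced by
$\ze\circ h$.

If $(V,g)$ is a symmetric space in $\EE(S)$, then $LV$ is a symmetric space
in $\EE(A)$ for the form
\[
h(a\otimes v,a'\otimes v')=a\,g(v,v')\,a'^*.
\]
Indeed, as a form on a left module, $h$ is obtained from $g$ by extension
of scalars, so it is non-degenerate. The condition on the right action
follows from $\ze(b^*)=\ze(b)^*$. Moreover, $R(LV,h)$ is isometric to
$(V,g)$.

\begin{lem}\label{induced}
The forms $H_A(LV,h)$ and $H_S(V,g)$ are isometric.
\end{lem}

\begin{pf}
In $H_A(LV)$ we have $[a\otimes v]=[(1\otimes v)a]=[1\otimes v\ze(a)]$. It
follows that $[v]\mapsto[1\otimes v]$ is an isomorphism
$H_S(V)\to H_A(LV)$, with inverse $[a\otimes v]\mapsto[\ze(a)v]$. By
(\ref{eqform}), the value of the form on $[1\otimes v]$ and $[1\otimes v']$
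is the trace of the map
\[
A\to A,\qquad x\mapsto g(v\ze(x),v').
\]
This map vanishes on $J$ and takes its values in $S$. So its trace is that
of the map $S\to S$, $s\mapsto g(vs,v')$, as required.\qed
\end{pf}

\begin{prop}\label{Kequiv}
The functor $R$ induces an isomorphism $K_i(\EE(A))\to K_i(\EE(S))$ for
every $i\ge0$.
\end{prop}

\begin{pf}
Since $RL\cong1$, it suffices to prove the statement for $L$. We use the
resolution, d\'evissage and additivity theorems of \cite{Q}. Consider the
exact functors
\[
u:\EE(A)\to\md A^e\qquad\text{and}\qquad w:\md S^e\to\md A^e,
\]
where $u$ is the inclusion and $w$ lets $A$ act through $\ze$ on both
sides. Every bimodule has a finite projective resolution, so $u$ induces
isomorphisms on $K$-groups by the resolution theorem. The same holds for
$w$, by d\'evissage.

For an $S$-bimodule $X$, let $\mu_X$ be the endomorphism of $K_i(\md S^e)$
induced by $X\otimes_S-$. Then $\mu_{X\oplus Y}=\mu_X+\mu_Y$ and
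$\mu_{X\otimes_SY}=\mu_X\mu_Y$. The functor $uL$ has a finite filtration by
the exact subfunctors $V\mapsto J^r\otimes_SV$. Its successive quotients
are the functors $V\mapsto w((J^r/J^{r+1})\otimes_SV)$. Since
$A\cong\bigoplus_rJ^r/J^{r+1}$ as an $S$-bimodule, additivity gives
\[
u_*L_*=w_*\,\mu_A.
\]

It remains to show that $\mu_A$ is invertible. Take a finite projective
resolution of the bimodule $A$, with terms $A\otimes_SE_j\otimes_SA$. It
splits on either side. Applying $S\otimes_A-$ and $-\otimes_AS$, we obtain
finite resolutions of the $S$-bimodule $S$ with terms $E_j\otimes_SA$ and
$A\otimes_SE_j$, respectively. Both split, because $S^e$ is semisimple.
Hence $\sum_j(-1)^j\mu_{E_j}$ is a two-sided inverse of $\mu_A$.\qed
\end{pf}

\section{The index formula}

\subsection{A Lefschetz formula for symmetric bimodules}
We now combine the results of the two preceding sections.

\begin{thm}\label{lefschetz}
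Let $A=S\oplus J$ be as in section \ref{setup}, of finite global dimension.
For every symmetric space $(M,h)$ in $\EE(A)$, there is an isometry
\[
H_A(M,h)\ \cong\ H_S(M/JM,\ze\circ h).
\]
\end{thm}

\begin{pf}
The algebra $A$, its decomposition $S\oplus J$, its involution and the pair
$(M,h)$ are described by finitely many structure constants. So they arise
by extension of scalars from a finitely generated subfield of $k$. The
separability of $S$, the vanishing of $\Tor_j^A(S,S)$ for large $j$, the
projectivity of ${}_AM$ and the non-degeneracy of $h$ all descend to this
subfield. Both sides of the formula commute with extension of scalars. We
may thus assume that $k$ is finitely generated.

Put $X=(M,h)$ and $Y=LRX$. Then $RY$ is isometric to $RX$. By Propositions
\ref{traceform} and \ref{Kequiv}, the functors $H_A$ and $R$ satisfy the
hypotheses of Proposition \ref{comparison}. Hence $H_AX\cong H_AY$. Finally,
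$H_AY\cong H_S(RX)$ by Lemma \ref{induced}.\qed
\end{pf}

We can now prove Theorem \ref{thmB}.

\begin{pf}
Apply Theorem \ref{lefschetz} to $M=A$ with $h(x,y)=xy^*$. Its reduction is
$S$ with the analogous form, so $b_A\cong b_S$.

In particular, $H_A(A)$ and $H_S(S)$ have the same dimension, so the
surjection $H_A(A)\to H_S(S)$ is bijective. Assume that $A$ is split. Then
$[e_1],\dots,[e_n]$ is a basis of $H_A(A)$. The map $x\mapsto e_ixe_j^*$ is
a projection onto $e_iAe_j^*$, so
\[
b_A(e_i,e_j)=\dim e_iAe_j^*=c_{i\,\pi(j)}.
\]
For the same reason, the matrix of $b_S$ is $(\delta_{i\,\pi(j)})$. Hence
$C_A^\pi$ is congruent over $k$ to the permutation matrix of $\pi$. Each
fixed point of $\pi$ contributes the form $\langle1\rangle$ to the latter,
and each transposition contributes a hyperbolic plane. If $k$ is formally
real, we choose an ordering of $k$ and compare signatures.\qed
\end{pf}

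\begin{cor}\label{hermitian}
Let $A$ be a complex algebra of finite global dimension. Assume that $A$
has a conjugate-linear involution such that $e_i^*$ is conjugate to $e_i$
for all $i$. Then $C_A$ is symmetric and positive definite.
\end{cor}

\begin{pf}
We regard $A$ as a real algebra. The elements $[ze_i]$, with
$z\in\mathbb{C}$, span $H_{\Abar}(\Abar)$, and
$b_{\Abar}(ze_i,z'e_j)=2\delta_{ij}\textup{Re}(z\overline{z'})$. So
$b_{\Abar}$ is positive definite, and by Theorem \ref{thmB} so is $b_A$.
The classes $[e_i]$ are linearly independent, and their Gram matrix for
$b_A$ is $2C_A$.\qed
\end{pf}

\subsection{Dualities which are not involutive}
To deduce Theorem \ref{thmA}, we have to replace an arbitrary duality by an
involution. We do this in two steps.

\begin{lem}\label{finiteorder}
Let $A$ be a basic split real algebra. If $A$ has an anti-automorphism
which induces the identity on $\Abar=\RR^n$, then it has one of finite
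order with the same property.
\end{lem}

\begin{pf}
Let $G\subset\textup{GL}(A)\times\{\pm1\}$ consist of the pairs $(\phi,1)$
with $\phi$ an automorphism and the pairs $(\phi,-1)$ with $\phi$ an
anti-automorphism, where in both cases $\phi$ induces the identity on
$\Abar$. This is the group of real points of a linear algebraic group. So
it is a Lie group with finitely many connected components, and a maximal
compact subgroup meets every component \cite[Chapter XV, Theorem 3.1]{Hoc}.

Thus some element $(\phi,-1)$ lies in a compact subgroup. The closure of
the cyclic group which it generates is a compact abelian Lie group, in
which the elements of finite order are dense. The elements with second
coordinate $-1$ form a non-empty open subset of this closure, so one of
them has finite order.\qed
\end{pf}

\begin{lem}\label{matrix}
Let $B$ be an algebra, $\sigma$ an anti-automorphism of $B$, and $u\in B$ a
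unit such that $\sigma(u)=u^{-1}$ and $\sigma^2(b)=ubu^{-1}$ for all
$b\in B$. For $X\in M_2(B)$, let $\tau(X)$ be obtained by applying $\sigma$
to the entries of $X$ and transposing. Then
\[
X^*=U^{-1}\tau(X)\,U,\qquad\text{where}\quad
U=\begin{bmatrix}0&1\\ u&0\end{bmatrix},
\]
defines an involution of $M_2(B)$.
\end{lem}

\begin{pf}
The map $\tau$ is an anti-automorphism whose square is conjugation by $u$.
Hence $X\mapsto X^{**}$ is conjugation by $U^{-1}\tau(U)u$. Since
$\sigma(u)=u^{-1}$, we have $\tau(U)u=U$.\qed
\end{pf}

We now prove Theorem \ref{thmA}.

\begin{pf}
We may assume that $A$ is basic. Composing the duality with $D$ gives an
equivalence $\md A\to\md A^{\textup{op}}$. As both algebras are basic, this
equivalence is induced by an anti-automorphism $\sigma$ of $A$. Since the
duality fixes the simple modules, $\sigma$ induces the identity on
$\Abar=k^n$. In particular, $\sigma(e_j)$ is conjugate to $e_j$, and $C_A$
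is symmetric. Extending scalars changes neither the Cartan matrix nor the
global dimension, so we may assume that $k=\RR$. By Lemma
\ref{finiteorder}, we may assume that $\sigma^{2N}=1$ for some $N\ge1$.

Let $B=\bigoplus_{r=0}^{N-1}Au^r$ be the skew group algebra defined by
$u^N=1$ and $uau^{-1}=\sigma^2(a)$. It has finite global dimension, because
$N$ is invertible in $\RR$. Its quotient by the radical is the commutative
algebra
\[
Z=\RR^n\otimes_{\RR}\RR[u]/(u^N-1).
\]
The rule $\sigma(u)=u^{-1}$ extends $\sigma$ to an anti-automorphism of
$B$, which satisfies the hypotheses of Lemma \ref{matrix}. So
$\Lambda=M_2(B)$ is a real algebra of finite global dimension with an
involution, and $\overline\Lambda=M_2(Z)$.

Let $E$ denote the matrix unit in position $(1,1)$. For $b\in B$, the
element $(bE)^*$ is conjugate to $\sigma(b)E$. The map $z\mapsto[zE]$
identifies $Z$ with $H_{\overline\Lambda}(\overline\Lambda)$. Under this
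identification,
\[
b_{\overline\Lambda}(z,z')=\tr_{\RR}(Z\to Z,\ x\mapsto zx\sigma(z')).
\]
The matrix of this form in the basis $(e_iu^r)_{i,r}$ is $N$ times the
identity. So $b_{\overline\Lambda}$ is positive definite, and by Theorem
\ref{thmB} so is $b_\Lambda$.

The classes $[e_1E],\dots,[e_nE]$ are linearly independent in
$H_\Lambda(\Lambda)$, because their images in $Z$ are. Since $(e_jE)^*$ is
conjugate to $e_jE$, we have
\[
b_\Lambda(e_iE,e_jE)=\dim e_iBe_j
=\sum_{r=0}^{N-1}\dim e_iA\,\sigma^{2r}(e_j)=N\,c_{ij}.
\]
Therefore $C_A$ is positive definite. The classes of the modules $e_iA$
form a basis of the Grothendieck group, and $\chi(e_jA,e_iA)=c_{ij}$. This
gives the reformulation in terms of the Euler form.\qed
\end{pf}

\section{The signature over an arbitrary field}

In this section, $A$ is a split algebra of finite global dimension with an
involution, and $f$ is the number of fixed points of $\pi$. We shall
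exhibit a characteristic vector of length $f$ for the form $C_A^\pi$.

\subsection{Bimodules with an involution}
If $V$ is a vector space with a linear map of square $1$, we put
$\theta(V)=\dim V^+-\dim V^-$, where $V^{\pm}$ are the eigenspaces for
$\pm1$. This integer is additive on exact sequences, and it is congruent to
$\dim V$ modulo $2$.

A \emph{$*$-bimodule} is an $A$-bimodule $M$ with a linear map
$m\mapsto m^*$ of square $1$ such that $(amb)^*=b^*m^*a^*$. The spaces
$H_A(M)$ and $eMe^*$, for $e$ an idempotent, inherit such a map. The
integer $\theta(eMe^*)$ depends only on the conjugacy class of $e$: if
$e'=vev^{-1}$, then $m\mapsto vmv^*$ is an equivariant isomorphism
$eMe^*\to e'Me'^*$. We put
\[
a_i=\theta(e_iAe_i^*).
\]

The $*$-bimodules are the modules over a skew group algebra of $C_2$ over
$A^e$. As $2$ is invertible, a $*$-bimodule is projective if and only if
its underlying bimodule is, and it is then a direct summand of a
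$*$-bimodule induced from a projective bimodule. Decomposing the induced
objects, we find that the indecomposable projective $*$-bimodules are
\[
\begin{array}{ll}
P_i^{\pm}=Ae_i\otimes_ke_i^*A, &\quad (x\otimes y)^*=\pm\,y^*\otimes x^*,\\
P_{ij}=(Ae_i\otimes_ke_j^*A)\oplus(Ae_j\otimes_ke_i^*A),
&\quad (x\otimes y)^*=y^*\otimes x^*,
\end{array}
\]
where $i\ne j$ in the second line.

\begin{lem}\label{values}
For all $l$, and all $i\ne j$, we have
\begin{enumerate}
\item $\theta(e_lP_i^\pm e_l^*)=\pm c_{li}$ and
$\theta(H_A(P_i^\pm))=\pm a_{\pi(i)}$,
\item $\theta(e_lP_{ij}e_l^*)=0$ and $\theta(H_A(P_{ij}))=0$.
\end{enumerate}
\end{lem}

\begin{pf}
By means of $*$, the space $e_lP_i^+e_l^*$ is identified with
$e_lAe_i\otimes_ke_lAe_i$, with the flip as its involution. So its value
under $\theta$ is $\dim e_lAe_i$. The map $x\otimes y\mapsto yx$ is an
equivariant isomorphism $H_A(P_i^+)\to e_i^*Ae_i$, and $e_i^*$ is conjugate
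to $e_{\pi(i)}$. This proves (1) for $P_i^+$, and the signs change for
$P_i^-$. In (2), the involution exchanges two complementary subspaces.\qed
\end{pf}

\subsection{A characteristic vector}
We now prove Theorem \ref{thmC}.

\begin{pf}
The $*$-bimodule $A$ has a finite projective resolution $P_\bullet$. Let
$w_i$ be the alternating sum, over the terms of $P_\bullet$, of the
multiplicity of $P_i^+$ minus that of $P_i^-$.

Applying the exact functor $M\mapsto e_lMe_l^*$ and Lemma \ref{values}, we
get
\begin{equation}\label{eqa}
a_l=\sum_ic_{li}w_i.
\end{equation}
By Proposition \ref{traceform}, the complex $H_A(P_\bullet)$ is a
resolution of $H_A(A)$. The latter has the basis $[e_1],\dots,[e_n]$, which
the involution permutes according to $\pi$. So $\theta(H_A(A))=f$, and
Lemma \ref{values} gives
\begin{equation}\label{eqf}
f=\sum_iw_i\,a_{\pi(i)}.
\end{equation}

Define $v\in\ZZ^n$ by $v_j=w_{\pi(j)}$. Equation (\ref{eqa}) says that
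$C_A^\pi v=(a_l)_l$, and (\ref{eqf}) then says that $v^tC_A^\pi v=f$.
Modulo $2$, the integer $a_l$ is congruent to $\dim e_lAe_l^*$, which is the
$l$-th diagonal entry of $C_A^\pi$. Hence
\[
x^tC_A^\pi x\equiv x^tC_A^\pi v\pmod 2\qquad\text{for all }x\in\ZZ^n.
\]
Thus $v$ is a characteristic vector of the unimodular form $C_A^\pi$. By
van der Blij's lemma \cite[Chapter II, Lemma 5.2]{MH}, the signature of
such a form is congruent modulo $8$ to the value of the form on any
characteristic vector. So $\sign C_A^\pi\equiv f\pmod 8$.\qed
\end{pf}

\begin{cor}\label{small}
Assume that the involution fixes all simple modules. Then the number of
negative eigenvalues of $C_A$ is divisible by $4$. In particular, $C_A$ is
positive definite if $n\le4$.
\end{cor}

\begin{pf}
Here $C_A^\pi=C_A$ and $f=n$. If there are $q$ negative eigenvalues, then
$n-2q\equiv n\pmod8$. Moreover $q<n$, because $c_{11}>0$.\qed
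\end{pf}

\section{Exceptional modules}

\subsection{Consequences of positivity}
Under the hypotheses of Theorem \ref{thmA}, the Grothendieck group of $A$
is a unimodular Euclidean lattice. This restricts the modules with few
self-extensions.

\begin{cor}\label{exceptional}
Let $A$ be as in Theorem \ref{thmA} or in Corollary \ref{hermitian}.
\begin{enumerate}
\item For every module $M$ and every $i$, we have
$\chi(M,M)\ge(\dim Me_i)^2/c_{ii}$. In particular, if $T$ is exceptional,
then $\dim\End T\ge(\dim Te_i)^2/c_{ii}$.
\item The exceptional modules $T$ with $\End T=k$ have at most $n$
different dimension vectors.
\item If $\End M=k$ and $\Ext^1_A(M,M)\ne0$, then $\Ext^{2j}_A(M,M)\ne0$
for some $j\ge1$.
\item Let $T=T_1\oplus\dots\oplus T_r$ be exceptional. Then the matrix
$(\dim\Hom_A(T_i,T_j))$ is symmetric and positive semidefinite. Its rank is
that of the family of dimension vectors of the $T_i$.
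\end{enumerate}
\end{cor}

\begin{pf}
We have $\chi(e_iA,M)=\dim Me_i$ and $\chi(e_iA,e_iA)=c_{ii}$. So (1) is
the Cauchy--Schwarz inequality.

If $T$ and $T'$ are as in (2), then their classes have length one. The
integer $\chi(T,T')$ is therefore zero unless the two classes are equal or
opposite. Dimension vectors of non-zero modules are never opposite. So the
distinct classes are orthonormal, and there are at most $n$ of them.

In (3), the vanishing of all the groups $\Ext^{2j}_A(M,M)$ with $j\ge1$
would give $\chi(M,M)\le0$. Finally, the matrix in (4) is the Gram matrix
of the classes of the $T_i$.\qed
\end{pf}

Taking $T=eA$ in (4) yields a statement about algebras of arbitrary global
dimension.

\begin{cor}\label{corner}
If a split real algebra has the form $eAe$, where $A$ is as in Theorem
\ref{thmA} and $e$ is an idempotent, then its Cartan matrix is positive
definite.
\end{cor}

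Every algebra has the form $eAe$ with $A$ of finite global dimension
\cite{A}. Corollary \ref{corner} shows that a duality fixing the simple
modules cannot always be retained in such a presentation; the second
example below is an instance.

\subsection{Examples}
(a) Let $A$ be given by the quiver with points $1,2$, arrows
$\alpha_1,\alpha_3:1\to2$ and arrows $\alpha_2,\alpha_4:2\to1$, bound by
all the paths $\alpha_i\alpha_j$ with $i>j$. This is one of Green's
algebras \cite{G}, of global dimension $4$. The rule
$\alpha_i^*=\alpha_{5-i}$ defines an involution which fixes both points.
The Cartan matrix is
\[
C_A=\begin{bmatrix}5&3\\3&2\end{bmatrix},
\]
which is positive definite. Neither $e_1Ae_1$ nor $e_2Ae_2$ is a field, so
$A$ is not quasi-hereditary. Thus the class of algebras in Theorem
\ref{thmA} is strictly larger than that of the quasi-hereditary algebras
with a duality.

(b) Let $A$ have radical square zero, and let its quiver have two arrows
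$1\to2$, two arrows $2\to1$ and two loops at $2$. It has an involution
which fixes both points, and
\[
C_A=\begin{bmatrix}1&2\\2&3\end{bmatrix}
\]
is unimodular and indefinite. So the finiteness of the global dimension in
Theorem \ref{thmA} cannot be replaced by the invertibility of $C_A$ over
$\ZZ$.

(c) Let $A$ be a split algebra of finite global dimension over a formally
real field, with an involution and $f$ self-dual simple modules. Its
$m$-replicated algebra $\Am$ has diagonal blocks $A_0,\dots,A_m$ equal to
$A$ and subdiagonal blocks $Q_1,\dots,Q_m$ equal to $DA$, and it has finite
global dimension, see \cite{ABST}. Sending $a\in A_i$ to $a^*\in A_{m-i}$,
and $q\in Q_i$ to the linear form $x\mapsto q(x^*)$ in $Q_{m+1-i}$, defines
an involution of $\Am$. A simple module can only be self-dual if it belongs
to the middle block. By Theorem \ref{thmB}, the twisted Cartan matrix of
$\Am$ has signature $f$ if $m$ is even, and $0$ if $m$ is odd. For $A=k$
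and $m=2$, this matrix is
\[
\begin{bmatrix}0&0&1\\0&1&1\\1&1&0\end{bmatrix},
\]
which indeed has signature $1$.

\end{document}
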